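\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thma}{Theorem \ref{T:main}}
\numberwithin{equation}{section}

\begin{document}
\title[The smallest Haken polyhedra with $2n$ vertices]{The smallest Haken hyperbolic polyhedra with a given number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq4$ we find the unique Haken hyperbolic Coxeter polyhedron of least volume with $2n$ trivalent vertices. It is the alternating $n$--prism if $n\leq5$ or $n\geq24$. If $6\leq n\leq23$, it is a chain of $n-3$ Lambert cubes that is not a prism. The case $n=4$ is a theorem of Atkinson and Rafalski, and the other cases decide the prism conjecture stated in their paper.
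\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The member of least volume is known in several families of hyperbolic polyhedra. Inoue found it among compact right-angled polyhedra \cite{Inoue}, Egorov and Vesnin among all right-angled polyhedra \cite{EV}, and Egorov among equiangular polyhedra for a range of angles \cite{Egorov}. A general Coxeter polyhedron splits along totally geodesic triangles into \emph{small} pieces, which Rafalski showed to be the generalized tetrahedra \cite{Rafalski}, and \emph{Haken} pieces. Atkinson and Rafalski proved that the smallest Haken polyhedron is a Lambert cube of volume $0.324423\dots$ \cite{AR}. They also stated the conjecture that, for each $n\geq5$, the least volume with $2n$ vertices belongs to an $n$--prism. Atkinson had identified the candidate by minimizing among prisms \cite{Atkinson}. This paper finds the smallest Haken polyhedron for every $n$.

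Throughout, Haken polyhedra have trivalent vertices, and a triangular face orthogonal to its neighbors is counted as a single (hyperideal) vertex. Some restriction on valence is already needed in \cite{AR}, since there is a Coxeter pyramid over a quadrilateral with volume less than $1/4$.

Two families occur in the answer. Both are compact, and all their dihedral angles are $\pi/2$ except as indicated.
\begin{itemize}
\item In Atkinson's \emph{alternating $n$--prism} $\MA_n$, each of $n-2$ consecutive lateral faces has one edge of angle $\pi/3$. These edges lie alternately on the top and on the bottom. Thus $\MA_4$ is the Lambert cube of \cite{AR}.
\item The \emph{zigzag} $\MZ_n$, $n\geq6$, has faces $y_0,y_1,x_1,\dots,x_n$. The faces $x_i$ and $x_j$ are adjacent when $|i-j|$ is $1$ or $2$. Each $x_i$ is adjacent to $y_{i\bmod2}$, the faces $x_1$ and $x_n$ are adjacent to both $y_0$ and $y_1$, and $y_0$ is adjacent to $y_1$. The edges $y_0\cap y_1$, $x_1\cap x_3$ and $x_{n-2}\cap x_n$ have angle $\pi/3$.
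\end{itemize}

\begin{theorem}\label{T:main}
For each $n\geq4$, there is a unique Haken hyperbolic Coxeter polyhedron of least volume with $2n$ vertices. It is $\MZ_n$ if $6\leq n\leq23$, and $\MA_n$ otherwise.
\end{theorem}

So the prism conjecture is false for $6\leq n\leq23$, and it holds among Haken polyhedra for every other $n$. The least volume is $\nu_0(n-3)-O(1/n)$, where $\nu_0=0.444457\dots$. For comparison, \cite{Atkinson} gives the lower bound $0.324(n-3)$ for prisms, and $0.228(n-4)$ for polyhedra without prismatic circuits.

The proof has two parts. A polyhedron of graph type is cut into pieces that can be compared with Lambert cubes, which gives a nearly exact bound. Every other polyhedron is shown to have volume greater than $\nu_0(n-3)$, using a new estimate for right-angled polyhedra. Section~\ref{S:background} fixes the terminology and lists the results we quote. Section~\ref{S:volumes} contains the volume estimates, and Section~\ref{S:proof} combines them by induction to prove Theorem~\ref{T:main}.

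\section{Background and Definitions}\label{S:background}

This section translates the problem into one about triangulations of $S^2$.

A triangulation $K$ of $S^2$ is \emph{flag} if every $3$--cycle bounds a triangle and $K$ is not the boundary of a tetrahedron. A Coxeter polyhedron is \emph{Haken} if cutting it along all prismatic $3$--circuits, and discarding product pieces, leaves one piece that is not a generalized tetrahedron \cite{AR,Rafalski}. With our conventions on vertices, this says that its dual triangulation $K$ is flag. If the polyhedron has $2n$ vertices, then $K$ has $|K|=n+2$ vertices, and we put
$$k=k(K)=|K|-5=n-3.$$
A \emph{circuit} of $K$ is a $4$--cycle with no diagonal, or equivalently one with vertices on both sides. A \emph{quad} is a vertex of degree $4$.

We use the following standard facts about non-obtuse polyhedra.
\begin{enumerate}
\item Andreev's theorem \cite{Andreev}, in the form stated in \cite[Section 2]{AR}. In particular, let $K$ be flag with edge labels in $(0,\pi/2]$. The labels are the dihedral angles of a polyhedron dual to $K$, possibly with ideal or truncated vertices, if and only if every circuit has a label less than $\pi/2$. The polyhedron is unique.
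\item The polyhedron and its volume depend continuously on the angles. This includes limits in which an edge or a face shrinks to an ideal vertex and the result satisfies Andreev's conditions (see \cite{Andreev,Atkinson} and \cite[Chapter 13]{Thurston}).
\item The planes of non-adjacent faces are disjoint. They are ultraparallel unless the faces share an ideal vertex.
\item Schl\"afli's formula $d\vol=-\frac12\sum\ell_e\,d\theta_e$, which holds for all convex polyhedra \cite{Milnor}.
\end{enumerate}

A \emph{marked triangulation} is a flag triangulation with a set of marked edges. It is \emph{admissible} if every circuit has a marked edge. In that case $\vol(K)$ is the volume of the polyhedron with angle $\pi/3$ at the marked edges and $\pi/2$ at the others. Raising the acute angles of a Haken Coxeter polyhedron to $\pi/3$ strictly decreases the volume, unless nothing changes. So does removing a superfluous mark. Therefore \emph{a minimizer exists for each $n$, and every minimizer comes from an admissible triangulation with a minimal set of marks.}

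A \emph{disc} of $K$ is one of the two sides of a circuit. A \emph{chord} of the disc, or of the circuit, is a path of two edges that joins opposite vertices of the circuit through an interior vertex. It is \emph{unmarked} if both of its edges are. If a disc has at least two interior vertices, then none of them is adjacent to the whole circuit, so all chords of the disc join the same pair. To \emph{cap} a disc, we join a new vertex to its four boundary vertices by unmarked edges. The result is flag, and its circuits through the new vertex correspond to the chords of the disc.

We say that $K$ is of \emph{graph type} if it has a circuit and every disc has a chord. A flag triangulation is \emph{atoroidal} if every circuit is the link of a vertex and no quad lies on a circuit. In particular, no two of its quads are adjacent. The next lemma is a combinatorial form of the decomposition in \cite{Atkinson}.

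\begin{lemma}\label{L:structure}
Suppose that $K$ has a circuit and is not of graph type. Then $K$ is obtained from an atoroidal triangulation $M$ with at least one quad by replacing the star of each quad with a disc. In any triangulation obtained this way, the boundary of an inserted disc has no chord on its outer side.
\end{lemma}

\begin{proof}
Cap a chordless disc by a vertex $q$, which then lies on no circuit. As long as some circuit is not a link, keep the side containing $q$ and cap it. The only circuit containing two opposite neighbors of $q$ is the link of $q$, so $q$ continues to lie on no circuit. The process ends with a triangulation $M$ in which all circuits are links.

If a quad of $M$ lay on a circuit, there would be two adjacent quads. The $4$--cycle surrounding them would have a diagonal or be a link, so $M$ would be the suspension of a $4$-- or $5$--cycle. Every vertex of such a suspension lies on a circuit, so $M$ is atoroidal. We recover $K$ from $M$ by repeatedly replacing the star of a quad with a disc. This lowers no degrees, so the vertices of $M$ that are not quads survive. Finally, an outer chord would give a circuit of $M$ through a quad.
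\end{proof}

Every marked triangulation $K$ defines a reflection orbifold. Let $\|K\|$ be the total volume of the hyperbolic pieces of its geometric decomposition, so that $\|K\|=\vol(K)$ when $K$ is admissible. Agol, Storm and Thurston proved the following \cite[Theorem 9.1]{AST}. If a finite volume hyperbolic $3$--manifold is cut along an incompressible surface and then doubled, the hyperbolic pieces of the double have at most twice the original volume. Applied in a manifold cover, this gives:

\begin{theorem}\label{T:AST}
Let $K$ be admissible, and let $K_1,K_2$ be the two capped sides of a circuit. Then $\vol(K)\geq\|K_1\|+\|K_2\|$.
\end{theorem}

Call a marked edge $e=xy$ of an admissible $K$ \emph{pinchable} if $x$ is a quad and the other four edges of the two triangles on $e$ are unmarked. As the angle at $e$ tends to $0$, the corresponding edge of the polyhedron shrinks to an ideal vertex. We write $\vol(K/e)$ for the limiting volume. It exceeds $\vol(K)$.

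A \emph{Lambert cube} is a combinatorial cube with acute angles $\alpha_1,\alpha_2,\alpha_3$ at three pairwise skew edges and right angles elsewhere. Let $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$. Kellerhals \cite{Kellerhals} showed that its volume is
$$\frac14\Big(\sum_{i}\big(\Lambda(\alpha_i+\theta)-\Lambda(\alpha_i-\theta)\big)-\Lambda(2\theta)+2\Lambda(\tfrac\pi2-\theta)\Big),$$
where $\theta$ is acute and $\tan^2\theta$ is the positive root of $t^2-(1+\sum\tan^2\alpha_i)t-\prod\tan^2\alpha_i$. Let $L(\alpha,\beta)$ be the volume for the angles $\pi/3,\alpha,\beta$, and let $h(\alpha)=L(\alpha,\pi/3)$. The roots $7$, $9$ and $3+2\sqrt3$ give, to seven places,
$$\nu_0=h(0)=0.4444575,\qquad \lambda=h(\tfrac\pi4)=0.3816523,\qquad \nu_1=L(\tfrac\pi4,\tfrac\pi4)=0.4506583.$$
We also put $\kappa=2\lambda-\nu_1=0.3126464$.

\section{On polyhedral volumes}\label{S:volumes}

This section proves one bound for graph type, Proposition~\ref{P:graph}, and three bounds for the remaining polyhedra, Propositions~\ref{P:cusped}, \ref{P:compact} and \ref{P:small}.

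\subsection{Graph type}\label{S:graph}

Atkinson cut a prism into cubes around the common perpendicular of its top and bottom \cite[Section 6]{Atkinson}. We extend this idea to a tree of common perpendiculars.

An \emph{axis} is a pair $\{b,d\}$ of non-adjacent vertices together with a list of $r\geq3$ of their common neighbors, in cyclic order. Consecutive entries $x,y$ are the \emph{ends} of a \emph{gap}, which is the side of the cycle $(b,x,d,y)$ containing no other entry. If $x$ and $y$ are adjacent, the gap consists of two triangles and is an \emph{edge gap}. Otherwise it is a disc, and we call its boundary circuit a \emph{core}. If $g$ of the gaps are discs, the \emph{weight} of the axis is $w=r+g-4$.

Let $K$ be admissible and of graph type. Choose a \emph{root} axis $\{b,d\}$ whose list contains all common neighbors of $b$ and $d$. A disc gap with ends $x,y$ has no chord from $b$ to $d$. Hence it has at least two interior vertices, and it has a chord from $x$ to $y$. Make $\{x,y\}$ an axis, listing $b$, $d$ and the midpoints of the chords of this disc. One of its gaps is bounded by the same core, and we repeat the construction in the others. The result is a \emph{tree of axes}, whose edges are the cores. Each new axis has $w\geq1$ and accounts for $r-2$ new vertices. Since $\sum(g-2)=-2$ in a tree,
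\begin{equation}\label{E:weights}
\sum w=k-1.
\end{equation}

We use two kinds of root.
\begin{itemize}
\item An \emph{ordinary} root has $w\geq1$. One exists unless $K$ is the octahedron: a root of weight $0$ then has $r=3$ and $g=1$, and the ends of its disc gap form an ordinary root. With an ordinary root, every core has at least two vertices on each side.
\item A \emph{pinched} root consists of the two common neighbors of the ends of a pinchable edge $xy$. We then allow any angle $\varepsilon\leq\pi/4$ at $xy$. A core with only one vertex on some side must be the link of the quad $x$, and so has an unmarked chord.
\end{itemize}

An entry $x$ of an axis $\{b,d\}$ is \emph{plain} if $xb$ and $xd$ are unmarked. Two plain entries must be adjacent, so there are at most two. Call an edge gap a \emph{cube gap} if neither of its ends $x,y$ is plain. It is \emph{alternating} if both $xb,yd$ or both $xd,yb$ are marked. Give a cube gap one \emph{slot}, and give a disc gap one slot for each end that is not plain. The number $\sigma$ of slots of an axis is given in the following table, which also defines its \emph{total angle} $\Omega$.
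\[
\begin{array}{c|c|c}
\text{plain entries}&\sigma&\Omega\\\hline
2&w+1&\text{the dihedral angle between them}\\
1&w+2&\pi\\
0&w+4&2\pi
\end{array}
\]
Note that $\Omega/\sigma\leq2\pi/5$, and that $\Omega/\sigma\leq\pi/3$ if there is a plain entry. Define
$$\tilde h(\alpha)=\begin{cases}h(\alpha),&\alpha\leq\pi/4,\\ \lambda+\frac1{\sqrt{15}}\log(\sqrt2\cos\alpha),&\alpha\geq\pi/4.\end{cases}$$

\begin{proposition}\label{P:graph}
Suppose that the dual of $\PP$ has a tree of axes as above, in which every core has an unmarked chord. Then
$$\vol(\PP)\geq\kappa+\sum_{\mathrm{axes}}\big(\sigma\,\tilde h(\Omega/\sigma)-\kappa\big).$$
The bound increases by $0.026$ if some cube gap is not alternating. It increases by $0.007$ if all axes have $\Omega/\sigma=\pi/4$ and some core has more than one marked edge.
\end{proposition}

We first decompose $\PP$. Identify each vertex of $K$ with the outward unit normal in $\RR^{3,1}$ of the corresponding face, so that distinct vertices have non-positive product. For an axis $\{b,d\}$, let $\ell$ be the distance between the two faces and let $v=\cosh\ell$. Let $\bar x$ be the projection of $x$ to the Euclidean plane $\{b,d\}^\perp$. With $p_x=-\ip xb$ and $q_x=-\ip xd$,
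\begin{equation}\label{E:proj}
\ip{\bar x}{\bar y}=\ip xy+\frac{p_xp_y+q_xq_y+v(p_xq_y+q_xp_y)}{v^2-1}.
\end{equation}
View the polygon $b$ in the Klein model centered at the foot of the common perpendicular. Then $\bar x$ is an outward normal to the side $x\cap b$. So each gap has an angle $\varphi\in(0,2\pi)$ from $\bar x$ to $\bar y$, and these angles sum to $2\pi$ around each axis.

For the vertex set $J=\{b,d,x,y\}$ of an edge gap or a core, define the \emph{piece}
$$\Delta(J)=\{p\in\HH^3\cap\operatorname{cone}(J):\ip pz\leq0\text{ for all }z\in J\}.$$
It depends only on the Gram matrix of $J$. It equals $\PP\cap\operatorname{cone}(J)$, because $\ip pz\leq0$ holds automatically for $z\notin J$.

\begin{lemma}\label{L:tiling}
Every gap has $\varphi<\pi$, and the pieces tile $\PP$.
\end{lemma}

\begin{proof}
For an edge gap, $\varphi$ is an exterior angle of a convex Euclidean polygon. In general, list the entries counterclockwise around $b$. For a suitable orientation of $\RR^{3,1}$, independent of the axis, $\sin\varphi$ then has the sign of $\det(b,d,x,y)$. The two axes of a core give the orderings $(b,d,x,y)$ and $(x,y,b,d)$, which have the same determinant. So it suffices to treat one of them.

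Say that an unmarked chord joins $b$ to $d$, and let $z$ be its midpoint. Then $\bar z=z$, and $z$ lies outside the gap of the axis $\{b,d\}$. The products $\ip z{\bar x}=\ip zx$ and $\ip z{\bar y}=\ip zy$ are non-positive. One is negative, since $z$ either fails to be adjacent to one of $x,y$ or is joined to one of them by the pinchable edge. Hence $\varphi<\pi$.

The cone on all the normals is convex and contains $\HH^3$, and its boundary is the cone on $K$. Add the oriented simplices $[b,d,x,y]$ over all edge gaps and cores. The faces containing an axis cancel in pairs, and the boundary of the sum is $K$. All these simplices are positively oriented, so their cones cover a generic point of the big cone exactly once.
\end{proof}

For a gap with at most one plain end, put $\omega=\varphi-\pi/2$ if it has a plain end, and $\omega=\varphi$ otherwise. Then $\omega\geq0$, and these angles sum to $\Omega$ around each axis. We discard the gaps with two plain ends. For each remaining piece put
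$$E(\Delta)=\vol(\Delta)+\tfrac12\sum\omega\ell,$$
where the sum is over the one axis of an edge gap or the two axes of a core. Primes will refer to the second axis of a core. Thus
\begin{equation}\label{E:sum}
\vol(\PP)\geq\sum E(\Delta)-\tfrac12\sum_{\mathrm{axes}}\Omega\ell.
\end{equation}

The piece of a cube gap or a core is bounded by the four face planes and by planes such as $\operatorname{span}(b,d,x)$, where $\{b,d\}$ is an axis. This plane is orthogonal to $b$, $d$ and $x$. A point of the piece lying on it has positive coefficients at $b$ and $d$. So such a point lies on the fourth face $y$ only if $y$ is plain, and then only on the common perpendicular of $b$ and $d$. The piece therefore has three kinds of edges: the common perpendiculars, with length $\ell$ and angle $\omega$; edges between two face planes; and right-angled edges. By Schl\"afli's formula,
\begin{equation}\label{E:monotone}
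\text{$E(\Delta)$ does not increase if the angles between face planes increase with $\ell,\ell'$ fixed.}
\end{equation}

This reduces the pieces to a few models, whose angles we compute from \eqref{E:proj}.

A cube gap whose only marks are $xb,yd$ gives the Lambert cube of volume $h(\omega)$. Here $\cos\omega=v/(4v^2-3)$, so $\omega$ increases with $\ell$ and $h$ is concave. The identities
$$\tan^2\frac\omega2=\frac{4v+3}{4v-3}\tanh^2\frac\ell2,\qquad\tan^2\omega=\Big(16-\frac9{v^2}\Big)\sinh^2\ell$$
show that
\begin{equation}\label{E:hbounds}
\frac{\omega}{\sqrt7}\leq\ell=-2h'(\omega)\leq\frac{\tan\omega}{\sqrt7}.
\end{equation}

A core with one mark gives the Lambert cube of volume $L(\alpha,\beta)$, with $\alpha=\omega$ and $\beta=\omega'$. Here we recover the known tangent rule
\begin{equation}\label{E:L}
\frac{\tan\alpha}{\tanh\ell}=\frac{\tan\beta}{\tanh\ell'}=T,\qquad T^2=\frac{4v^2v'^2}{1-4(v^2-1)(v'^2-1)}.
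\end{equation}

For a core whose only marks are two opposite edges, put $\alpha=\omega/2$ and $\beta=\omega'/2$, and call the volume $G(\alpha,\beta)$. Here
$$\cos2\alpha=\frac{v-4v'(v^2-1)}{4v^2-3},$$
and therefore
\begin{equation}\label{E:G}
\frac{\tan\alpha}{\tanh(\ell/2)}=\frac{\tan\beta}{\tanh(\ell'/2)}=T,\qquad T^2=\frac{4(v+1)(v'+1)-1}{1-4(v-1)(v'-1)}.
\end{equation}

Each of the last two models exists exactly when the denominator of $T^2$ is positive. As $(\ell,\ell')$ tends to a zero of the denominator, the four normals become dependent and the piece flattens to a compact quadrilateral. Its volume then tends to $0$, while $\alpha,\beta\to\pi/2$.

\begin{lemma}\label{L:models}
The functions $L$ and $G$ are concave on $(0,\pi/2)^2$. We have $h\geq\tilde h$ and
$$L(\alpha,\beta)\geq\tilde h(\alpha)+\tilde h(\beta)-\kappa,\qquad G(\alpha,\beta)\geq2\tilde h(\alpha)+2\tilde h(\beta)-\kappa+0.007.$$
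\end{lemma}

\begin{proof}
In both models $T$ increases with $\ell$ and with $\ell'$. Along a curve where $\tan\alpha/\tan\beta$ is constant, $\tan\alpha$ increases from $0$ to $\infty$. So $(\ell,\ell')\mapsto(\alpha,\beta)$ is a bijection onto $(0,\pi/2)^2$. Taking logarithms shows that its Jacobian matrix has positive entries and positive determinant. Since
$$dL=-\tfrac12(\ell\,d\alpha+\ell'd\beta),\qquad dG=-(\ell\,d\alpha+\ell'd\beta),$$
both Hessians are negative definite. Moreover $\ell$ is a decreasing function of $\beta$.

Next we check the inequalities at $\alpha=\beta=\pi/4$. The first is the definition of $\kappa$. For the second, let $\alpha=\beta$ and $\xi=2\operatorname{arccot}T$. Then $\cos\xi=(4v^2+3)/8v$ and $\cos2\alpha=v(5-4v^2)/(4v^2-3)$. We claim that
$$G(\alpha,\alpha)=\frac12\int_0^\xi\log\frac{(\cos t+\cos2\alpha)^2(\cos^2t-\frac34)}{\sin^4t}\,dt.$$
Substitution shows that the integrand vanishes at $t=\xi$. So the derivative of the right side is $-4\operatorname{artanh}(\tan\alpha/T)=-2\ell$, and both sides tend to $0$ as $\alpha\to\pi/2$. This proves the claim. At $\alpha=\pi/4$ we have $v^2=5/4$ and $\xi=\arctan\frac12$, so
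$$G(\tfrac\pi4,\tfrac\pi4)=2\Lambda(\xi)+\tfrac12\Lambda(\tfrac\pi2-\xi)+\tfrac16\Lambda(\tfrac\pi2-3\xi)=1.22128\dots,$$
whereas $4\lambda-\kappa=1.21396\dots$.

To reach any other point from $(\pi/4,\pi/4)$, first decrease the coordinates that must decrease, and then increase the others. By symmetry, it suffices to prove in both models that
$$\ell\geq-2h'(\alpha)\ \text{ if }\alpha,\beta\leq\pi/4,\qquad\text{and}\qquad\ell\leq\frac{2\tan\alpha}{\sqrt{15}}\ \text{ always}.$$
For $L$, the first holds because $\beta\leq\pi/3$, and the second because $\tan\alpha\geq2\sinh\ell$. The second also gives $h\geq\tilde h$.

For $G$, the conditions $\cos2\alpha,\cos2\beta\geq0$ force $v,v'<1.14$, so $T^2<28$. Then $\ell\geq2\tanh(\ell/2)\geq\tan\alpha/\sqrt7$, and \eqref{E:hbounds} gives the first inequality. The second follows from $\tan^2\alpha\geq(v-1)(8v+7)/(v+1)\geq15\ell^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:graph}]
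For each axis put $\alpha=\Omega/\sigma$ and $Y=\tilde h(\alpha)+\alpha\ell/2$. Always $E\geq0$. We show that $E\geq Y$ for a cube gap, and that $E\geq sY+s'Y'-\kappa$ for a core with $s$ and $s'$ slots at its two axes. There is one core fewer than there are axes, so the proposition then follows from \eqref{E:sum}.

A concave function lies below its tangent planes. So for a model piece, the expression defining $E$ does not increase when the true angles are replaced by any others, with $\ell,\ell'$ unchanged.

We also deform pieces as in \eqref{E:monotone}. This is possible while $0<\varphi<\pi$, and $\varphi$ cannot reach $0$. Indeed, there would then be an equality between positive combinations of two disjoint subsets of $J$, one containing $x$ and the other $y$. Their common value would have non-positive square. But one of the subsets is a single vertex or an adjacent pair, and so spans a spacelike subspace.

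\emph{Cube gaps.} Here $\varphi<\pi$ persists, by \eqref{E:proj}. If the gap is alternating, remove all marks but an alternating pair. This gives $E\geq h(\alpha)+\alpha\ell/2\geq Y$.

Otherwise, remove all marks but $xb$ and $yb$, say. Call the volume of this model $h_2(\omega)$; it is the second cube of \cite[Section 6]{Atkinson}. Now $\cos\omega=1/(4v^2-3)$, so $h_2$ is concave. For a given $\omega$ its length $\ell$ is less than in the alternating case, so $h_2-h$ is increasing. At $\omega=0$, place the resulting ideal vertex at infinity in the upper half-space. By Jensen's inequality,
$$h_2(0)=\int_0^{1/\sqrt2}\!\!\int_0^{1/2}\frac{dt_1\,dt_2}{1-t_1^2-t_2^2}\geq\frac{\sqrt2}3>\nu_0+0.026.$$
Hence $E\geq Y+0.026$.

\emph{Cores with $s=s'=1$.} There is one mark, and Lemma~\ref{L:models} applies.

\emph{Cores with $s=2$ and $s'=1$.} There are exactly two marks, on adjacent edges. A plane of symmetry cuts the piece into two Lambert cubes, with angles $\pi/3,\omega/2,\omega'$ and with lengths $\ell,\ell'/2$ at the last two. Hence $E\geq2L(\alpha,\alpha')+\alpha\ell+\alpha'\ell'/2$. The second axis has a plain entry, so $\alpha'\leq\pi/3$ and $L(\alpha,\alpha')\geq\tilde h(\alpha)$. Use this for one copy of $L$ and Lemma~\ref{L:models} for the other. If $\alpha=\alpha'=\pi/4$, we gain $\nu_1-\lambda>0.007$.

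\emph{Cores with $s=s'=2$.} Two opposite edges are marked. Increase the other two angles toward $\pi/2$. If we reach the model, then $E\geq G(\alpha,\alpha')+\alpha\ell+\alpha'\ell'$.

Otherwise $\varphi,\varphi'\to\pi$ on the way, and so $E\geq\frac\pi2(\ell+\ell')$. In the limit $\ip{\bar x}{\bar y}=-|\bar x||\bar y|$, and \eqref{E:proj} gives $4(v-1)(v'-1)\geq1$. Choose $\ell_*\leq\ell$ and $\ell'_*\leq\ell'$ for which equality holds. The limiting tangent plane of $G$ there gives
$$G(\alpha,\alpha')\leq(\tfrac\pi2-\alpha)\ell_*+(\tfrac\pi2-\alpha')\ell'_*.$$
So again $E\geq G(\alpha,\alpha')+\alpha\ell+\alpha'\ell'$. In both cases Lemma~\ref{L:models} gives the required bound, with $0.007$ to spare.
\end{proof}

For an axis other than a pinched root, define the \emph{excess}
$$X=\sigma\,\tilde h(\Omega/\sigma)-\kappa-\nu_0w.$$
By \eqref{E:weights}, Proposition~\ref{P:graph} for an ordinary root reads
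\begin{equation}\label{E:excess}
\vol(K)\geq\kappa+\nu_0(k-1)+\sum X.
\end{equation}
Call an axis \emph{standard} if $\Omega=\pi/2$. Write $X_\sigma$ for the excess of a standard axis with $\sigma\geq2$ slots. Then $X_2=\nu_1-\nu_0=0.0062008\dots$.

\begin{lemma}\label{L:excess}
All excesses are positive, and the following hold.
\begin{enumerate}
\item $X_\sigma-(\sigma-1)X_2$ exceeds $0.0022$ for $3\leq\sigma\leq20$, and exceeds $0.03$ for $\sigma=3$.
\item $X_{21}<20X_2$, and $X_\sigma/(\sigma-1)$ is strictly decreasing for $\sigma\geq21$.
\item If $\Omega=\pi/3$, then $X>X_\sigma$. If also $\sigma=2$, then $X>X_2+0.06$.
\item If $\Omega\geq\pi$, then $X>0.08$ for $w=1$ and $X>0.3$ for $w\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X_\sigma=\nu_0-\kappa-\delta_\sigma$, where $\nu_0-\kappa=0.131811\dots$ and $\delta_\sigma=\sigma(\nu_0-h(\pi/2\sigma))$. By \eqref{E:hbounds},
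$$\frac{\pi^2}{16\sqrt7\,\sigma}\leq\delta_\sigma\leq\delta^+_\sigma=-\frac{\sigma}{2\sqrt7}\log\cos\frac\pi{2\sigma}.$$
As a function of real $\sigma\geq2$, the bound $\delta^+_\sigma$ is a series in $1/\sigma$ with positive coefficients. So it is convex and decreasing, and $\sigma\delta^+_\sigma$ is decreasing. We have $\delta^+_2<0.131$, $\delta^+_3<0.082$ and $\delta^+_{20}<0.01167$. By convexity it suffices to check (1) at $\sigma=3$ and $\sigma=20$, where it follows from these values.

For $\sigma\geq21$ we have $0.2331<\sigma\delta_\sigma<0.2334$. Hence $X_{21}<0.121<20X_2$. Also $X_\sigma>0.12$ and $X_{\sigma+1}-X_\sigma<0.02/\sigma<X_\sigma/(\sigma-1)$. This proves (2). Part (3) follows from \eqref{E:hbounds}.

In (4), put $j=\sigma-w=2\Omega/\pi\in\{2,4\}$. If $\Omega/\sigma\leq\pi/4$, then $X=j(\nu_0-\delta_{\sigma/j})-\kappa>0.3$. The other cases are $(j,\sigma)=(2,3),(4,5),(4,6),(4,7)$. They follow from $\tilde h(\pi/3)>0.292$ and $\tilde h(2\pi/5)>0.1679$.
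\end{proof}

\subsection{Right-angled polyhedra}\label{S:right}

Let $M$ be atoroidal, with $m\geq1$ quads. By Andreev's theorem there is a right-angled polyhedron $\QQ$ with an ideal vertex for each quad of $M$ and a face for each other vertex.

\begin{proposition}\label{P:cusped}
We have $\vol(\QQ)>0.445\,k(M)-0.305\,m$. If $m=1$, then $\vol(\QQ)\geq0.498\,k(M)$.
\end{proposition}

The proof uses concavity of volume in the angles of a circle pattern, in the manner of Colin de Verdi\`ere \cite{CdV} and Rivin \cite{Rivin}. We sweep through the circles in order of radius, and we need three counting lemmas for the sweep.

Fix a quad $q_\infty$, and let $I$ be the set of vertices outside its closed star. Then $|I|=k(M)$. Identify each $H\subset I$ with the subcomplex it spans, and put
$$D(H)=\sum_{y\in H}(\deg y-4)-\#\{\text{triangles of }H\}.$$
Let $B(H)$ be the number of triangles of $M$ with exactly one vertex in $H$. Counting incidences gives
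$$D(H)=B(H)-4\chi(H).$$
These quantities are additive over components, and $D$ vanishes on $I$ and on a single quad. The open simplices meeting $H$ form an open surface $U(H)$ that retracts onto $H$ and has $B(H)$ boundary sides.

\begin{lemma}\label{L:flux}
If $H$ is connected and is neither $I$ nor a single quad, then $D(H)\geq1$ and $B(H)\leq D(H)+4$.
\end{lemma}

\begin{proof}
We have $\chi(H)\leq1$, which gives the second claim. The boundary of $U(H)$ contains a cycle separating $H$ from $q_\infty$, so $B(H)\geq4$. Thus $D(H)\geq1$ unless $U(H)$ is a disc bounded by a circuit. That circuit would be a link, making $H$ a single quad or all of $I$.
\end{proof}

For $y\in I\setminus H$, let $n_y(H)$ be the number of triangles at $y$ whose other two vertices are not both in $H$. We write $t_+=\max(t,0)$.

\begin{lemma}\label{L:pending}
If $H$ contains all quads of $I$, then $\sum_{y\in I\setminus H}(5-n_y(H))_+\leq2D(H)$.
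\end{lemma}

\begin{proof}
We use downward induction from $H=I$. Adding $y$ to $H$ changes $D$ by $n_y-4$. It removes the term of $y$ and lowers no other term. If some $n_y\leq3$, we are done, since $5-n_y\leq2(4-n_y)$.

So suppose that all $n_y\geq4$. The sum is then the size of $W=\{y:n_y=4\}$. If two vertices of $W$ span a triangle with a vertex of $H$, adding one of them to $H$ raises the term of the other, and we are again done.

Suppose that there is no such triangle. A vertex $y\in W$ has degree at least $5$, so its link contains an edge of some component $H'$ of $H$. The link is not contained in $H$, so $y$ lies in at least two of the triangles counted by $B(H')$. Each such triangle has at most one vertex in $W$. So $H'$ accounts for at most $\lfloor B(H')/2\rfloor$ vertices of $W$, and this is at most $2D(H')$ by Lemma~\ref{L:flux}.
\end{proof}

\begin{lemma}\label{L:layers}
Let $I=H_0\supset H_1\supset\dots\supset H_r=\emptyset$, where no component of any $H_i$ is a single quad. Call a triangle \emph{level} if, for some $i$, it lies in $H_{i-1}$ and has at most one vertex in $H_i$. Then there are at least $|I|-2-5\sum_iD(H_i)$ level triangles.
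\end{lemma}

\begin{proof}
Since $D\geq0$, we may assume that the inclusions are strict. For $y\in H$, let $2s_y$ be the number of edges in the link of $y$ with exactly one end in $H$. Put $C(H)=\sum_{y\in H}(s_y-1)_+$.

Consider one step $H\supset H'$. Let $N=H\setminus H'$, and let $S$ be the set of vertices of $M$ outside $H$. Write $t_{NNS}$, and so on, for the number of triangles with vertices in the indicated sets. This step has $t=t_{NNN}+t_{NNH'}$ level triangles. Since every edge lies in two triangles,
$$2\chi(H)-2\chi(H')=2|N|-t-t_{NNS}-t_{NH'S},\qquad\sum_{y\in N}s_y=t_{NNS}+\tfrac12t_{NH'S}.$$
Also $t_{NH'S}\leq B(H')=D(H')+4\chi(H')$. Therefore
$$|N|-t\leq2\chi(H)+C(H)+\tfrac12D(H').$$
We have $\chi(I)=1$, and $C(I)=0$ because $q_\infty$ lies on no circuit. So it suffices to prove that $2\chi(H)+C(H)\leq4D(H)$ for $H$ as in Lemma~\ref{L:flux}.

If $s_y\geq2$, choose vertices $z_1,\dots,z_{s_y}$ in order, one from each arc of the link of $y$ outside $H$. They are pairwise non-adjacent. Perturb all the paths $z_j\,y\,z_{j+1}$, $j<s_y$, to obtain $C(H)$ disjoint essential arcs in $U(H)$. Their isotopy classes extend to an ideal triangulation of $U(H)$, which has $B-3\chi=D+\chi$ interior arcs.

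Two non-adjacent vertices $z,z'$ of $M$ have at most three common neighbors. Indeed, given four in cyclic order, the circuit $(z,y_1,z',y_3)$ would be the link of $y_2$ or $y_4$. That vertex would be a quad on the circuit $(z,y_2,z',y_4)$. So each class contains at most three of our arcs, and $C\leq3(D+\chi)$. This suffices if $\chi\leq0$.

If $\chi=1$, then $U(H)$ is a polygon with at least five sides, so two of the diagonals cut off triangles. Suppose that the class cutting off a corner $z\,z''z'$ contains arcs through $y$ and $y'$, with $y$ nearer to $z''$. The circuit $(z,z'',z',y')$ separates $y$ from $q_\infty$ and is not the link of $q_\infty$. So it is the link of $y$, which gives $s_y=1$, a contradiction. Thus two classes contain at most one arc each. Hence $C\leq3D-1$ and $2+C\leq4D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cusped}]
Place $q_\infty$ at infinity in the upper half-space, so that $\QQ$ lies over a rectangle. Each $y\in I$ gives a hemisphere of radius $r_y$, where a quad gives a point and $r_y=0$. Joining centers, the triangles of $I$ tile the rectangle \cite[Chapter 13]{Thurston}. Write the angle of a triangle $t$ at $y$ as $\theta_{y,t}=\frac\pi2(1-a_{y,t})$. Then $a_{y,t}\geq0$, with equality exactly at quads. The angle sums in the interior, on the sides and at the corners of the rectangle give
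\begin{equation}\label{E:anglesums}
\sum_{y\in t}a_{y,t}=1,\qquad\sum_{t\ni y}a_{y,t}=\deg y-4.
\end{equation}

The part of $\QQ$ over $t$ has three vertical edges, with angles $\theta_i$, ending at heights $r_i$. Its other dihedral angles are right. If $t$ has no quad, then $r_i^2$ is proportional to $\cot\theta_i$. Schl\"afli's formula gives
\begin{equation}\label{E:df}
d\vol=\tfrac12\sum\log r_i\,d\theta_i=\tfrac14\sum\log\cot\theta_i\,d\theta_i.
\end{equation}
If the third vertex is a quad, this part of $\QQ$ is a union of two tetrahedra of volumes $\Lambda(\theta_1)/2$ and $\Lambda(\theta_2)/2$. So in all cases its volume is the concave function
$$f(a_1,a_2,a_3)=\tfrac14\sum\Gamma(a_i),\qquad\Gamma(a)=\Lambda(\tfrac\pi2a)+\Lambda(\tfrac\pi2(1-a)).$$

Put $u_y=\frac\pi4\log r_y$. Order $I$ by decreasing $u_y$, breaking ties arbitrarily, and number the vertices of each triangle in this order. Omitting the terms at quads, define
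$$s_t=u_1-u_2,\qquad\Phi_t=f(a_1,a_2,a_3)-\sum_ia_i(u_1-u_i).$$
By \eqref{E:df} and concavity, the true angles maximize this expression over all $a_i\geq0$ that sum to $1$ and vanish at quads. In particular,
\begin{equation}\label{E:Phi}
\Phi_t\geq\tfrac12\Gamma(a)-as_t\qquad(0\leq a\leq1).
\end{equation}
Let $H_\tau=\{y\in I:u_y\leq\tau\}$. By \eqref{E:anglesums}, $D(H_\tau)$ is the sum of the $a_{y,t}$ with $y\in H_\tau$ and $t\not\subset H_\tau$. Integrating over $\tau$,
\begin{equation}\label{E:sweep}
\vol(\QQ)=\sum_t\Phi_t+R,\qquad R=\int_{-\infty}^\infty D(H_\tau)\,d\tau.
\end{equation}

We derive two inequalities for the numbers $s_t$. Let $y\in I$ be one of the $|I|-m+1$ vertices that are not quads. Suppose that it is the first vertex of $t_y$ triangles of $I$. List these in the order of their second vertices, and select the first $(5-\deg y+t_y)_+$ of them. Since $D(I)=0$, at least $|I|-m+1$ triangles are selected in total. If $y\notin H_\tau$, then exactly $(5-n_y(H_\tau))_+$ of its selected triangles have their second vertex in $H_\tau$. So Lemma~\ref{L:pending} gives
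\begin{equation}\label{E:first}
\sum_{t\text{ selected}}s_t\leq2R.
\end{equation}

Next let $\tau$ run through a uniformly random translate of $\rho\mathbb Z$, where $\rho>0$. Delete from each $H_\tau$ the components that are single quads, and apply Lemma~\ref{L:layers}. A level triangle has $u_1$ and $u_2$ in the same interval of the grid. For a given $t$, this event has probability $(1-s_t/\rho)_+$. Taking expectations,
\begin{equation}\label{E:second}
\sum_t(1-s_t/\rho)_+\geq|I|-2-5R/\rho.
\end{equation}

Now use \eqref{E:Phi} with $\Gamma(0)=0$, $\Gamma(\frac1{15})>0.28$, $\Gamma(\frac13)>0.61$ and $\Gamma(\frac25)>0.891$. For every $t$ we get
$$\Phi_t\geq(0.14-\tfrac{s_t}{15})_+\qquad\text{and}\qquad\Phi_t\geq0.305-\tfrac{s_t}3+(0.14-\tfrac{s_t}{15})_+.$$
Apply the second bound to the selected triangles and the first to the others. By \eqref{E:first}, and \eqref{E:second} with $\rho=2.1$,
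$$\sum_t\Phi_t\geq0.305(|I|-m+1)-\tfrac23R+0.14(|I|-2)-\tfrac13R.$$
By \eqref{E:sweep}, $\vol(\QQ)\geq0.445|I|-0.305m+0.025$.

Finally let $m=1$, so that $I$ has no quads. Lemma~\ref{L:flux} gives $B(H_\tau)\leq5D(H_\tau)$ whenever $H_\tau\neq I$. Hence $\sum_t(u_2-u_3)\leq5R$. Since $\Gamma(\frac9{25})>0.866$ and $\Gamma(\frac1{25})>0.236$, the choice $(a_i)=(\frac35,\frac9{25},\frac1{25})$ gives
$$\Phi_t\geq0.498-\tfrac25s_t-\tfrac1{25}(u_2-u_3).$$
Use this for the selected triangles and $\Phi_t\geq0$ for the others. We get $\sum\Phi_t\geq0.498|I|-R$, as required.
\end{proof}

We pass to compact polyhedra by drilling an edge. Bridgeman proved a bound of the same form as \eqref{E:drill} below for a family of manifolds \cite{Bridgeman}.

\begin{proposition}\label{P:compact}
If $K$ has no circuit, then $\vol(K)>0.445\,k(K)$.
\end{proposition}

\begin{proof}
Removing all marks leaves a compact right-angled polyhedron $\PP$. It has $k\geq7$ and a pentagonal face. Consecutive sides $s,\ell,s'$ of a right-angled pentagon satisfy $\cosh\ell=\coth s\coth s'$. So some edge $a\cap b$ has length $\ell\leq\arccosh\frac{1+\sqrt5}2<1.062$. Let $z,z'$ be the faces at its ends. Since $K$ has no circuit, the only common neighbors of $z$ and $z'$ are $a$ and $b$. So subdividing $ab$ by a quad gives an atoroidal $M$, with $m=1$ and $k(M)=k+1$. We claim that its polyhedron $\QQ$ satisfies
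\begin{equation}\label{E:drill}
\vol(\QQ)\leq\vol(\PP)+\pi\ell/4.
\end{equation}
Given this, $\vol(\PP)\geq0.498(k+1)-0.835>0.445k$.

Place $a\cap b$ on the vertical axis, and place the ideal vertex of $\QQ$ at infinity. Unfold both polyhedra by repeated reflection in $z$ and $z'$. The first becomes a right-angled polyhedron over a quadrant, invariant under dilation by $e^{2\ell}$. The second becomes one over a strip, invariant under a translation. The centers of the hemispherical faces give combinatorially identical periodic triangulations of the quadrant (minus its corner) and of the strip.

Choose a shortest edge path $\gamma$ from side $a$ to side $b$, and let $\gamma_N$ be its image $N$ periods outward, for large $N$. Over the triangles between $\gamma$ and $\gamma_N$, the two volumes are $2N\vol(\PP)$ and $2N\vol(\QQ)$. Let $r_y$ be the radii over the quadrant. By concavity and \eqref{E:df},
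$$2N\big(\vol(\QQ)-\vol(\PP)\big)\leq\frac12\sum_y\log r_y\sum_{t\ni y}\big(\theta^{\QQ}_{y,t}-\theta^{\PP}_{y,t}\big),$$
where $t$ runs over those triangles. The inner sum vanishes unless $y$ lies on $\gamma$ or $\gamma_N$. The vertices of $\gamma$ contribute $O(1)$. On $\gamma_N$ we have $\log r_y=2N\ell+O(1)$. The inner sums along $\gamma_N$ add up to $\pi/2$, because the two sides are parallel in the strip and perpendicular in the quadrant. Letting $N\to\infty$ proves \eqref{E:drill}.
\end{proof}

\subsection{Quadrilateral faces}\label{S:small}

We now estimate the volume lost when quadrilateral faces shrink to ideal vertices. To \emph{split} a quad is to replace its star by a disc whose interior vertices are two adjacent quads.

\begin{proposition}\label{P:small}
Let $M$ be atoroidal with at least one quad, and let $K$ be obtained by splitting some of its quads, or none. Suppose that $K$ is admissible and that no edge incident to a quad of $K$ is marked. Then $\vol(K)>0.445\,k(K)$.
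\end{proposition}

\begin{proof}
By Lemma~\ref{L:structure}, the circuits of $K$ are the links of the quads of $K$ and of $M$. So admissibility means that each quad of $K$ has a mark on its link. We may assume that the marks are minimal. Each of them is then the only mark on the link of some quad.

Raise the angles of the marked edges to $\pi/2$, one edge at a time. When the link of a quad loses its last mark, its face shrinks to an ideal vertex. If it is the first of a split pair to do so, its partner becomes a triangle with an ideal vertex, into which that triangle later shrinks. There are no outer chords, so Andreev's conditions hold at every stage. We end at the right-angled polyhedron $\QQ$ of $M$.

Consider the step at an edge $a\cap b$, with angle $\theta$ and length $\ell$. At one or both of its ends there is a shrinking face $F$. It is orthogonal to its neighbors, and its angles are $(\theta,\frac\pi2,\frac\pi2,\frac\pi2)$ or $(\theta,\frac\pi2,0)$. Let $s$ be the length of the shorter side of $F$ at the angle $\theta$. By hyperbolic trigonometry,
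\begin{equation}\label{E:side}
\tanh^2s\leq\cos\theta\ \text{ for a quadrilateral},\qquad\tanh s=\cos\theta\ \text{ for a triangle}.
\end{equation}
Say that this side lies in $a$. It ends on a face $z$ perpendicular to it. We claim that
\begin{equation}\label{E:length}
\ell\geq\sum_F\tfrac12\arccosh(\coth^2s),
\end{equation}
summed over the one or two shrinking faces.

Suppose that only $F$ shrinks. The face at the other end of $a\cap b$ is not adjacent to $z$, because there are no outer chords. The angles of the polygon $a$ are non-obtuse. So in the plane of $a$, the perpendicular to $a\cap b$ at that other end misses $z$. Hence $\sinh\ell\sinh s\geq1$, that is, $\cosh\ell\geq\coth s$. This implies \eqref{E:length}.

Suppose that a second face $F'$ shrinks, with corresponding $s'$ and $z'$. Then
$$\ip z{z'}=\cos\psi\cosh s\cosh s'-\sinh s\sinh s'\cosh\ell,$$
where $\psi=0$ if the side $s'$ lies in $a$, and $\psi=\theta$ if it lies in $b$. In the first case $\ip z{z'}\leq0$.

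In the second case $z$ and $z'$ are distinct and not adjacent. Otherwise $(a,b,z',z)$ would be a circuit, and our list of circuits would force $a$ or $b$ to have degree $4$ in $M$. So $\ip z{z'}\leq-1$, while \eqref{E:side} gives $(1-\cos\theta)\cosh s\cosh s'\leq1$.

In both cases, then, $\cosh\ell\geq\coth s\coth s'$. Concavity of $t\mapsto\arccosh e^t$ gives \eqref{E:length}.

By Schl\"afli's formula, each shrinking quadrilateral accounts for a loss of at least
$$\frac14\int_{\pi/3}^{\pi/2}\arccosh(\sec\theta)\,d\theta=\tfrac12\Gamma(\tfrac16)>0.305.$$
For a triangle, $\sec\theta$ is replaced by $\sec^2\theta$. This adds at least $\frac14\int_0^{\pi/6}\log\frac1t\,dt>0.2$. There are $m$ quadrilaterals and $k(K)-k(M)$ triangles, so
$$\vol(K)\geq\vol(\QQ)+0.305\,m+0.5\,(k(K)-k(M)).$$
Proposition~\ref{P:cusped} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

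We first show that Proposition~\ref{P:graph} applies to every polyhedron small enough to be a minimizer. We then compare its bound with the volumes of $\MA_n$ and $\MZ_n$.

\begin{lemma}\label{L:induction}
Let $K$ be admissible.
\begin{enumerate}
\item If $\vol(K)\leq\nu_0k$, then $K$ is of graph type, and every circuit with at least two vertices on each side has an unmarked chord.
\item $\vol(K)\geq\kappa+\nu_0(k-1)$.
\item If $e$ is pinchable, then $\vol(K/e)\geq\nu_0k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume all three statements for triangulations smaller than $K$. We first prove (1).

Suppose that a circuit has at least two vertices on each side and no unmarked chord. Its capped sides are admissible and smaller than $K$, and their values of $k$ sum to $k+1$. By Theorem~\ref{T:AST} and (2),
$$\vol(K)\geq2\kappa+\nu_0(k-1)>\nu_0k.$$

Now suppose that $K$ is not of graph type. We must show that $\vol(K)>\nu_0k$. By Proposition~\ref{P:compact} and Lemma~\ref{L:structure}, we may assume that $K$ is obtained by inserting discs into an atoroidal $M$. We will shrink these discs using the following claim.

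\smallskip
\emph{Claim. Let $\tau$ be a disc of an admissible triangulation, with $j$ interior vertices, whose capping $K'$ is smaller than $K$. If $j=1$, or if $\tau$ has at most one unmarked chord, then $\|K'\|\geq\nu_0(j-1)$.}
\smallskip

The case $j=1$ is trivial. If there is no unmarked chord, then $K'$ is admissible with $k(K')=j$, and (2) applies. Otherwise, let $q$ be the capping vertex and $(b,x,d)$ the unmarked chord. Then $(b,q,d,x)$ is the only unmarked circuit of $K'$, and it gives an incompressible Euclidean suborbifold. Close up each of its sides with a marked edge $e=qx$ and two triangles. This gives triangulations $K_1,K_2$ with
$$(|K_1|-5)+(|K_2|-5)=j-1.$$
If $|K_i|>5$, then $K_i$ is flag and admissible, and $e$ is pinchable. That side is then a hyperbolic piece of volume $\vol(K_i/e)$, which is at least $\nu_0(|K_i|-5)$ by (3). This proves the claim.

By Theorem~\ref{T:AST}, replacing such a disc by a cap lowers $k$ by $j-1$ and lowers the volume by at least $\nu_0(j-1)$, provided that the result is admissible. For an inserted disc it is admissible, since there are no outer chords. Make this replacement for each inserted disc to which the claim applies.

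A remaining disc, with boundary $(a,b,c,d)$, has exactly two unmarked chords $(b,x,d)$ and $(b,y,d)$. Here $x$ is adjacent to $y$, and we may take the order to be $a,x,y,c$. The claim applies to the smaller disc bounded by $(a,b,y,d)$, and we replace it by a cap $x'$. The result is admissible. Indeed, a circuit through $x'$ has the form $(b,x',d,z)$, and it has a mark because $(b,x,d,z)$ had one. Do the same for the disc bounded by $(x',b,c,d)$. The inserted disc has now become a split quad.

After all these replacements, Proposition~\ref{P:small} applies. Since $0.445>\nu_0$, we obtain $\vol(K)>\nu_0k$. This proves (1).

For (2) and (3) we may assume that $\vol(K)\leq\nu_0k$. By (1), Proposition~\ref{P:graph} applies with either kind of root. If $k=1$, then (2) follows from the main theorem of \cite{AR}. If $k\geq2$, it follows from \eqref{E:excess}, since excesses are positive. For (3), use the pinched root of $e$ and let $\varepsilon\to0$. The term of the root tends to $(w+1)\nu_0-\kappa$, and every other axis contributes at least $w\nu_0$. Now apply \eqref{E:weights}.
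\end{proof}

\begin{lemma}\label{L:examples}
Let $k=n-3$. For $n\geq5$,
$$\vol(\MA_n)=k\,h(\pi/2k)=\kappa+\nu_0(k-1)+X_k.$$
For $n\geq6$, the polyhedron $\MZ_n$ exists and is Haken, and
$$\vol(\MZ_n)<\kappa+\nu_1(k-1)+\eta,$$
where $\eta=0.0042$ if $n=6$ and $\eta=0.0021$ if $n\geq7$.
\end{lemma}

\begin{proof}
The prism has one standard axis with $k$ alternating cube gaps. They have the same $\ell$, hence the same $\omega$. This gives the first formula, which is due to Atkinson \cite{Atkinson}.

The dual of $\MZ_n$ is flag. The $x_i$ span no circuit. A circuit through both $y_0$ and $y_1$ contains the edge $y_0y_1$, and a circuit through just one of them contains $x_1x_3$ or $x_{n-2}x_n$. So the marking is admissible.

Take the root $\{y_0,x_3\}$, with list $y_1,x_1,x_2,x_4$. The tree is a path of $k-1$ standard axes with two slots each. Its cores are $\{y_0,y_1,x_i,x_{i+1}\}$ for $3\leq i\leq n-3$. Each has one mark, and an unmarked chord through $x_{i-1}$. An edge gap with a plain end has no volume here, because its ends are orthogonal. By Lemma~\ref{L:tiling}, $\MZ_n$ is therefore a chain of $k$ Lambert cubes. The two end cubes have volumes given by $h$, and the others have volumes given by $L$. The two angles $\omega$ at each axis sum to $\pi/2$.

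Define
\begin{align*}
h^*(\ell)&=\max_\alpha\big(h(\alpha)+\tfrac\ell2(\alpha-\tfrac\pi4)\big),\\
L^*(\ell,\ell')&=\max_{\alpha,\beta}\big(L(\alpha,\beta)+\tfrac\ell2(\alpha-\tfrac\pi4)+\tfrac{\ell'}2(\beta-\tfrac\pi4)\big).
\end{align*}
Assign any trial length to each axis. The sum of $h^*$ or $L^*$ over the $k$ cubes is then an upper bound for $\vol(\MZ_n)$, because the linear terms cancel at the true angles. By concavity, each maximum is attained at the cube with the given lengths, when that cube exists.

Let $\cosh^2\ell_0=9/8$ and $\cosh^2\ell_1=(3+\sqrt3)/4$. Then $0<\ell_1-\ell_0<0.07$. The function $h^*$ has a critical point at $\ell_0$ with value $\lambda$, and $L^*$ has one at $(\ell_1,\ell_1)$ with value $\nu_1$. For $\ell\in[\ell_0,\ell_1]$ and $\ell'=\ell_1$, the formulas for the two models give
$$\frac{d\omega}{d\ell}=\frac{4v^2+3}{(4v^2-3)\sqrt{16v^2-9}}<1.7,\qquad\frac{\partial\alpha}{\partial\ell}=\frac{T}{4v^2-3}\leq\frac23\sqrt{3+2\sqrt3}<1.7,$$
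with $T$ as in \eqref{E:L}. These derivatives are twice the second derivatives of $h^*$ and $L^*$ in $\ell$. So on this interval
$$h^*(\ell)\leq\lambda+0.425(\ell-\ell_0)^2,\qquad L^*(\ell,\ell_1)\leq\nu_1+0.425(\ell_1-\ell)^2.$$
If $n\geq7$, assign $(\ell_0+\ell_1)/2$ to the two end axes and $\ell_1$ to the rest. If $n=6$, assign $\ell_1$ to both axes. Since $2\lambda+(k-2)\nu_1=\kappa+\nu_1(k-1)$, the bound follows.
\end{proof}

\begin{thma}
For each $n\geq4$, there is a unique Haken hyperbolic Coxeter polyhedron of least volume with $2n$ vertices. It is $\MZ_n$ if $6\leq n\leq23$, and $\MA_n$ otherwise.
\end{thma}

\begin{proof}
The case $n=4$ is the main theorem of \cite{AR}. Let $n\geq5$, and let $K$ be the admissible triangulation of a minimizer. Recall that its marks are minimal. We have $\vol(K)\leq\vol(\MA_n)<\nu_0k$. So by Lemma~\ref{L:induction}, Proposition~\ref{P:graph} applies with an ordinary root, and \eqref{E:excess} holds.

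Suppose first that $k=2$ or $k\geq21$. By Lemma~\ref{L:excess}, every axis of weight $w\leq k-1$ satisfies
$$\frac Xw\geq\frac{X_k}{k-1},$$
with equality only for a standard axis of weight $k-1$. By \eqref{E:weights}, \eqref{E:excess} and Lemma~\ref{L:examples}, the tree consists of one standard axis. Hence $K$ is dual to the $n$--prism. By Proposition~\ref{P:graph}, all its cube gaps are alternating. Since the marks are minimal, each entry that is not plain has exactly one mark, and no edge between two entries is marked. So the minimizer is $\MA_n$.

Suppose now that $3\leq k\leq20$. Since $X_2=\nu_1-\nu_0$, we can rewrite \eqref{E:excess} as
$$\vol(K)\geq\kappa+\nu_1(k-1)+\sum(X-wX_2).$$
A standard axis of weight $1$ contributes $0$ to the sum. By Lemma~\ref{L:excess}, any other axis contributes more than $0.0022$, and more than $0.03$ if $k=3$. In both cases this exceeds $\eta$. Since $\vol(K)\leq\vol(\MZ_n)$, Lemma~\ref{L:examples} shows that all axes are standard of weight $1$. In particular, they all have $\Omega/\sigma=\pi/4$. The two improvements in Proposition~\ref{P:graph} also exceed $\eta$. So every core has exactly one mark, and every cube gap is alternating.

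These conditions determine $K$. There are $k-1\geq2$ axes, each with $r+g=5$. So the tree is a path, with $(r,g)=(3,2)$ at its inner axes and $(4,1)$ at its ends.

At an inner axis, the two plain entries are the ends of the only edge gap. The third entry lies on both cores, so these cores have the same marked edge. Hence all cores share one marked edge $y_0y_1$. Passing an inner axis $\{y_0,x\}$ replaces the other neighbor $x'$ of $y_0$ on the core by a new vertex, adjacent to $y_0$, $x$ and $x'$. The same holds for $y_1$, and the axes along the path contain $y_0$ and $y_1$ alternately. This is the pattern of the vertices $x_3,\dots,x_{n-2}$ of the zigzag.

Choose the names so that one end axis is $\{y_0,x_3\}$, with core $\{y_0,y_1,x_3,x_4\}$. Write its list as $y_1,x_1,x_2,x_4$. The entry $x_4$ is plain and $y_1$ is not, so the second plain entry is $x_2$. The cube gap between $y_1$ and $x_1$ is alternating, so $x_1x_3$ is marked. In the same way, the other end axis supplies $x_{n-1}$, $x_n$ and the mark $x_{n-2}x_n$. Thus $K$ is dual to $\MZ_n$ and contains its three marks. By minimality there are no others, so the minimizer is $\MZ_n$.
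\end{proof}

\end{document}
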